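\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Einstein metrics and the power map]{Einstein metrics on weighted projective planes and the power map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short proof is given of Viaclovsky's non-existence theorem for Einstein and
K\"ahler-Einstein metrics on weighted projective planes. The tangent bundle is
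pulled back to $\CP^2$, where ordinary Chern-Weil theory applies.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the following family of compact four-dimensional
orbifolds.

\begin{definition}
Let $1 \leq r \leq q \leq p$ be integers with $\gcd(r,q,p) = 1$. The
\emph{weighted projective plane} $\CP^2_{(r,q,p)}$ is the quotient of
$\CC^3 \setminus \{0\}$ by the $\CC^*$-action
\begin{align}
\label{action}
\lambda \cdot (z_0,z_1,z_2) = (\lambda^r z_0, \lambda^q z_1, \lambda^p z_2),
\end{align}
or equivalently the quotient of $S^5$ by the unit circle in $\CC^*$.
\end{definition}

The orbifold charts are the three affine planes $Z_i = \{z_i = 1\}$, with
their complex orientation. A \emph{change of chart} is a holomorphic map
$\phi(z) = \lambda(z) \cdot z$ from an open subset of $Z_i$ into $Z_j$; the
case $i = j$ gives the orbifold groups. Metrics, complex structures and other
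tensors on $\CP^2_{(r,q,p)}$ are smooth tensors on the $Z_i$ which are
preserved by all changes of chart.

\subsection{Einstein metrics}
The result to be proved is due to Viaclovsky \cite[Theorem 1.2]{Viaclovsky}.

\begin{theorem}
\label{main}
Let $M = \CP^2_{(r,q,p)}$.
\begin{enumerate}
\item If $p > 1$, then no Einstein metric on $M$ is K\"ahler, whatever the
complex structure.
\item If $p \geq (\sqrt{q} + \sqrt{r})^2$, then $M$ carries no Einstein metric
at all.
\end{enumerate}
\end{theorem}

\begin{remark}
For the standard complex structure, part (1) goes back to
\cite{Mabuchi, GMSY, RossThomas}, and Corr\^ea and Rodr\'iguez later derived it
from a residue formula for the Futaki invariant \cite{CR}. Here the complex
structure is arbitrary and may induce either orientation. The singularities
are also allowed to be non-isolated, as happens when two weights have a common
factor.
\end{remark}

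Some restriction on the weights is needed in part (2). When $p < q + r$,
Bryant's Bochner-K\"ahler metric is conformal to an Einstein metric on $M$
\cite{Bryant, DavidGauduchon, Derdzinski}. Nothing is claimed here about the
range $q + r \leq p < (\sqrt{q} + \sqrt{r})^2$.

\subsection{The power map}
The proof in \cite{Viaclovsky} starts from the Gauss-Bonnet and signature
theorems for orbifolds. The eta-invariants of the singular points are expressed
as Dedekind sums, these are added by Rademacher's reciprocity law, and
Kawasaki's computation of the cohomology of $M$ is inserted. The proof below
needs none of these results. The whole argument is moved to the smooth manifold
$\CP^2$ by the \emph{power map}
\begin{align}
f : \CP^2 \rightarrow M, \qquad f[x_0,x_1,x_2] = [x_0^r, x_1^q, x_2^p].
\end{align}
Although $f^*g$ degenerates along the branch locus, $f^*TM$ is an ordinary
vector bundle with a smooth metric connection, and its Chern classes can be
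read off from its transition functions. No integral is taken over $M$, and
nothing about the topology of $M$ is used, even in the borderline case
$p = (\sqrt{q} + \sqrt{r})^2$.

The individual ingredients are known. The power map is a classical tool for
studying weighted projective spaces \cite{Kawasaki, HirzebruchZagier}. Mann
pulls back orbifold line bundles by it \cite{Mann}, and it is recalled in
\cite{CR} together with the weighted Euler sequence, of which
Lemma~\ref{bundle} is the pull-back. The orbifold Chern numbers of $M$ were
found by equivariant localization in \cite[Section 3]{ADFG}. As in
\cite{Viaclovsky}, the obstructions come from the curvature argument of Hitchin
and Thorpe \cite{Hitchin, Thorpe} (see also \cite{BGN} for orbifolds), and from
the usual proof of $c_1^2 \leq 3c_2$ for K\"ahler-Einstein surfaces. The
contribution of this note is to carry out these arguments entirely on $\CP^2$.

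\section{Einstein metrics}

Let $g$ be a metric on an oriented four-manifold, such as a chart $Z_i$, and
let $\cR$ be its curvature operator, a symmetric endomorphism of
$\Lambda^2 = \Lambda^+ \oplus \Lambda^-$. The following pointwise facts are
standard \cite[Chapter 1]{Besse}. If $g$ is Einstein, then
$\cR = \cR^+ \oplus \cR^-$ preserves the splitting, and
\begin{align}
\label{trace}
\tr \cR^+ = \tr \cR^-,
\end{align}
both sides being a quarter of the scalar curvature.

In an oriented orthonormal coframe, the curvature forms are
$\Omega_{ab} = \cR(\theta^a \wedge \theta^b)$. The Euler and Pontryagin forms
\cite[Appendix C]{MilnorStasheff} are
\begin{align*}
e(g) = \frac{1}{4\pi^2} (\Omega_{12} \wedge \Omega_{34}
+ \Omega_{13} \wedge \Omega_{42} + \Omega_{14} \wedge \Omega_{23}),
\quad
p_1(g) = \frac{1}{4\pi^2} \sum_{a<b} \Omega_{ab} \wedge \Omega_{ab}.
\end{align*}
Completing the square,
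\begin{align*}
4\pi^2 \big(p_1(g) \pm 2e(g)\big) = (\Omega_{12} \pm \Omega_{34})^2
+ (\Omega_{13} \pm \Omega_{42})^2 + (\Omega_{14} \pm \Omega_{23})^2.
\end{align*}
The three forms in parentheses on the right are $\sqrt{2}$ times the images
under $\cR$ of an orthonormal basis of $\Lambda^{\pm}$. If $g$ is Einstein, they
lie in $\Lambda^{\pm}$, where $\alpha \wedge \alpha = \pm |\alpha|^2 dV_g$.
Hence an Einstein metric satisfies
\begin{align}
\label{pointwise}
2e(g) \pm p_1(g) = \frac{1}{2\pi^2} |\cR^{\pm}|^2 dV_g,
\end{align}
where $|\cR^{\pm}|^2$ is the sum of the squares of the eigenvalues.

\subsection{The pulled-back tangent bundle}
From now on $M = \CP^2_{(r,q,p)}$, and $h = c_1(\cO(1))$ is the generator of
$H^2(\CP^2)$, so that $\int_{\CP^2} h^2 = 1$. On $U_i = \{x_i \neq 0\}$, the
power map lifts to the holomorphic map
\begin{align*}
f_i : U_i \rightarrow Z_i, \qquad
f_i[x] = \big( (x_0/x_i)^r, (x_1/x_i)^q, (x_2/x_i)^p \big).
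\end{align*}
On $U_i \cap U_j$ one has $f_j = (x_i/x_j) \cdot f_i$. Thus locally
$f_j = \phi \circ f_i$ for the change of chart $\phi(z) = \lambda(z) \cdot z$,
where $\lambda$ is the local root of $1/z_j$ with
$\lambda \circ f_i = x_i/x_j$.

\begin{lemma}
\label{bundle}
The maps $d\phi$ glue the bundles $f_i^* TZ_i$ into a vector bundle $E$ over
$\CP^2$, which is the quotient of $\cO(r) \oplus \cO(q) \oplus \cO(p)$ by a
trivial line subbundle.
\end{lemma}

\begin{proof}
The generator $\xi(z) = (r z_0, q z_1, p z_2)$ of the action \eqref{action} is
transverse to $Z_i$, so $T_z Z_i = \CC^3 / \CC\, \xi(z)$. By the product rule,
$d\phi(v) = \lambda \cdot v$ modulo $\xi(\phi(z))$. The gluing maps are
therefore induced by $v \mapsto (x_i/x_j) \cdot v$, and these are the
transition maps of $\cO(r) \oplus \cO(q) \oplus \cO(p)$. In this bundle the
vectors $\xi \circ f_i$ represent the nowhere vanishing section
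$(r x_0^r, q x_1^q, p x_2^p)$.
\end{proof}

Let $g$ be a metric on $M$. Since each $\phi$ is an orientation-preserving
isometry, $g$ and its Levi-Civita connection pull back to a smooth metric and
connection on $E$, with Euler form $f^*e(g)$ and Pontryagin form $f^*p_1(g)$.
In the same way, $\Lambda^-$ pulls back to a bundle with connection
$f^*\Lambda^- \subset \Lambda^2 E^*$, and $dV_g$ pulls back to a smooth $4$-form
$d\mu$. The $f_i$ are local biholomorphisms on the dense open set
$U = \{x_0 x_1 x_2 \neq 0\}$, so $d\mu$ is positive on $U$ and nonnegative
everywhere. Functions on $M$ will be identified with their pull-backs.

\begin{proposition}
\label{energy}
If $g$ is an Einstein metric on $M$, then
\begin{align}
\label{plus}
\frac{1}{2\pi^2} \int_{\CP^2} |\cR^+|^2 d\mu &= (r + q + p)^2, \\
\label{minus}
\frac{1}{2\pi^2} \int_{\CP^2} |\cR^-|^2 d\mu &= 4qr - (p - q - r)^2.
\end{align}
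\end{proposition}

\begin{proof}
Lemma \ref{bundle} and the Whitney formula give
$c(E) = (1 + rh)(1 + qh)(1 + ph)$. Hence
\begin{align*}
e(E) &= c_2(E) = (rq + qp + pr) h^2, \\
p_1(E) &= c_1(E)^2 - 2c_2(E) = (r^2 + q^2 + p^2) h^2.
\end{align*}
Now pull back \eqref{pointwise} and integrate over $\CP^2$.
\end{proof}

The next lemma disposes of both the reversed orientation in part (1) of
Theorem~\ref{main} and the borderline case in part (2).

\begin{lemma}
\label{parallel}
For any metric $g$ on $M$, the bundle $f^*\Lambda^-$ has no nonzero parallel
section.
\end{lemma}

\begin{proof}
Let $\sigma$ be a parallel section. The differentials $df_i$ define a bundle map
$df : T\CP^2 \rightarrow E$, so $\omega = \sigma(df \,\cdot\,, df \,\cdot\,)$
is a smooth $2$-form on $\CP^2$. On $U$ it is parallel for the Riemannian metric
$f^*g$, so it is closed on $U$, and by continuity on $\CP^2$. Write
$[\omega] = th$ with $t \in \RR$. Since $\sigma$ is anti-self-dual,
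\begin{align*}
0 \leq t^2 = \int_{\CP^2} \omega \wedge \omega = - \int_{\CP^2} |\sigma|^2 d\mu,
\end{align*}
and therefore $\sigma = 0$.
\end{proof}

\subsection{Non-existence}
The K\"ahler case is treated first.

\begin{theorem}
\label{noKE}
If $M$ has a metric $g$ which is Einstein, and K\"ahler for some complex
structure $J$, then $r = q = p = 1$.
\end{theorem}

\begin{proof}
If $J$ induced the reversed orientation, the K\"ahler form would pull back to a
nonzero parallel section of $f^*\Lambda^-$, contrary to Lemma \ref{parallel}.
So $J$ induces the standard orientation. The curvature operator of a K\"ahler
metric takes values in the $(1,1)$-forms, and the self-dual $(1,1)$-forms are
the multiples of the K\"ahler form. Thus $\cR^+$ has rank at most one. By
\eqref{trace} and the Cauchy-Schwarz inequality,
\begin{align*}
|\cR^+|^2 = (\tr \cR^+)^2 = (\tr \cR^-)^2 \leq 3 |\cR^-|^2.
\end{align*}
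Integrating and applying Proposition \ref{energy},
\begin{align*}
0 &\geq (r + q + p)^2 - 12qr + 3(p - q - r)^2 \\
&= 2\big( (p-q)^2 + (q-r)^2 + (p-r)^2 \big).
\end{align*}
The weights are therefore equal, and since they have no common factor, they
equal $1$.
\end{proof}

\begin{theorem}
\label{noE}
If $M$ has an Einstein metric, then $p < (\sqrt{q} + \sqrt{r})^2$.
\end{theorem}

\begin{proof}
Suppose instead that $p - q - r \geq 2\sqrt{qr}$. Then the right-hand side of
\eqref{minus} is nonpositive, so $\cR^-$ vanishes on $U$, and hence everywhere.
The curvature thus takes values in $\Lambda^+ \subset \mathfrak{so}(4)$, which
acts trivially on $\Lambda^-$, so $f^*\Lambda^-$ is flat. A flat bundle over the
simply connected manifold $\CP^2$ is spanned by parallel sections, contrary to
Lemma~\ref{parallel}.
\end{proof}

Theorems \ref{noKE} and \ref{noE} are the two parts of Theorem \ref{main}.

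\end{document}
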